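\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{conv}[theo]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nd}{\mathrm{nd}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
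\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}

\title[Divisibility and semistable reduction]{Divisibility results for zero-cycles on varieties with semistable reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a finite extension of $\Q_p$ with ramification index $e<p-1$, and let $X$ be a smooth projective variety over $k$, of any dimension, with strictly semistable reduction. We show that the Albanese kernel of $X$ is an extension of an explicit finite group, attached to the special fiber, by a $p$-divisible group, provided that the dimension of the space of logarithmic one-forms does not jump on the special fiber. In general the jump bounds the failure of divisibility. This bound and the condition on $e$ are both sharp. We compute the finite group for products of split semistable curves. For $k$ unramified and $p>13$, we determine the Albanese kernel of every product of elliptic curves modulo its $p$-divisible part, with no assumption on the reduction. These results extend a theorem of Gazaki and Hiranouchi.
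\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finite extension of $\Q_p$, with ring of integers $\OO$, residue field $\F$ and absolute ramification index $e$. Let $X$ be a smooth, projective, geometrically connected variety over $k$ of dimension $d\geq2$, with Albanese variety $A$. Inside the Chow group $CH_0(X)$ we have the subgroup $F^1(X)$ of classes of degree zero, and the \textit{Albanese kernel}
\[F^2(X)=\ker\big(F^1(X)\to A(k)\big).\]
The conjectures of Colliot-Th\'el\`ene \cite{CT} and of Raskind and Spiess \cite{RS} predict that $F^2(X)$ is divisible up to a finite group, and one would like to know which finite group occurs. Away from $p$, the work of Saito and Sato \cite{SS10} reduces this question to the special fiber of a suitable regular model; see also \cite{EW,KEW}. At $p$ the answer depends on the ramification of $k$. For unramified fields, Gazaki and Hiranouchi made the following prediction.

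\begin{conj}[{\cite[Conjecture 1.3]{GH}}]\label{conj}
Let $k/\Q_p$ be unramified, and let $X$ be a product of curves with rational points. If the Jacobians all have good reduction, or all have split multiplicative reduction, then $F^2(X)$ is $p$-divisible.
\end{conj}

Their main theorem \cite[Theorem 1.4]{GH} proves this, for odd $p$, for a product of two elliptic curves with good reduction, one of which is ordinary. They also settle the multiplicative case, using work of Yamazaki \cite{Yam}. Hiranouchi \cite{Hir23} later treated Jacobians with good ordinary reduction over fields of small ramification. There are extensions to certain Jacobians isogenous to products of elliptic curves \cite{Gaz} and to Kummer surfaces \cite{GL}, and there is evidence in the supersingular case \cite{DLP}. These results rest on Somekawa $K$-groups, which ties them to products of curves and abelian varieties. For general semistable models the $p$-adic cycle class map is surjective \cite{SS14}, but this bounds the Chow group only from below. Moreover, the \'etale cycle map need not be injective on $F^2(X)/p$ \cite{Hir26}.

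In this article we treat arbitrary varieties with strictly semistable reduction. Suppose that $X$ has a \textit{strictly semistable model}, that is, a regular, flat, projective model $\XX/\OO$ whose special fiber $Y=\bigcup Y_i$ is a reduced simple normal crossings divisor. Intersection with the divisors $Y_i\subset\XX$ defines a group and a specialization map
\[Q(Y)=\coker\Big(CH_1(Y)\to\bigoplus_iCH_0(Y_i)\Big),\qquad \spe:CH_0(X)\to Q(Y).\]
The degree zero part $Q(Y)^0$ is finite. Let $\mathcal A$ be the N\'eron model of $A$, let $\omega^1_Y$ be the sheaf of relative logarithmic one-forms on $Y$, and put
\[q(X)=\dim A,\qquad h^{1,0}(Y)=\dim_\F H^0(Y,\omega^1_Y).\]
By semicontinuity, $h^{1,0}(Y)\geq q(X)$. Our main result is the following.

\begin{theo}[cf.\ Section \ref{proofmain}]\label{main}
Suppose that $e<p-1$ and that $X$ has a strictly semistable model. Then the Albanese map induces a homomorphism $Q(Y)^0\{p\}\to\mathcal A(\F)\{p\}$. If $F^2(Y)$ denotes its kernel, specialization gives an exact sequence
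\[0\to D\to F^2(X)\to F^2(Y)\to0\]
in which
\[\dim_{\F_p}D/p\leq[k:\Q_p]\,\big(h^{1,0}(Y)-q(X)\big).\]
In particular, if $h^{1,0}(Y)=q(X)$, then $D$ is the maximal $p$-divisible subgroup of $F^2(X)$, and $F^2(X)$ is $p$-divisible if and only if the finite group $F^2(Y)$ is zero.
\end{theo}

The equality $h^{1,0}(Y)=q(X)$ holds for the standard model of any product of strictly semistable curves (Lemma \ref{productforms}). When the curves are split we can compute the finite group. We say that a curve $C$ has \textit{split semistable reduction} if it has a regular projective model with reduced nodal special fiber $\overline C$, such that the components of $\overline C$ are geometrically irreducible and the branches at its nodes are $\F$-rational. To such a curve we attach the component group $\Phi$ of its Jacobian, the Jacobian $B$ of the normalization of $\overline C$, and the finite group $\Theta=CH_0(\overline C)^0$. We write $M_\nd$ for the quotient of an abelian group $M$ by its maximal $p$-divisible subgroup.

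\begin{theo}[cf.\ Section \ref{curves}]\label{maincurves}
Suppose that $e<p-1$, and let $X=C_1\times\cdots\times C_r$ be a product of curves with split semistable reduction. Then $F^2(X)_\nd\simeq\bigoplus_{i<j}\Psi_{ij}$, where
\[\Psi_{ij}=\coker\Big(\Hom_\F(B_i,B_j)\xrightarrow{\ \partial\ }(\Phi_i\otimes\Theta_j)\oplus(\Theta_i\otimes\Phi_j)\Big)\{p\}\]
and $\partial$ is the explicit map \eqref{partial}.
\end{theo}

The two situations of Conjecture \ref{conj} are the extreme cases of this formula: in the first all $\Phi_i$ vanish, and in the second all $\Theta_i$ vanish. Between these extremes divisibility can fail, even over $\Q_p$. For elliptic curves we can allow additive reduction too. If the $j$-invariant of $E_j$ is not integral, let $n_j>0$ be minus its valuation, and let $\epsilon_j$ be the character of order at most two for which the twist $E_j^{\epsilon_j}$ is a Tate curve.

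\begin{cor}[cf.\ Section \ref{elliptic}]\label{mainelliptic}
Let $X=E_1\times\cdots\times E_r$ be a product of elliptic curves over $k$. Suppose that either
\begin{enumerate}
\item[(a)] $e<p-1$ and every $E_i$ has semistable reduction, or
\item[(b)] $12e<p-1$; for instance, $k$ is unramified and $p>13$.
\end{enumerate}
Then
\[F^2(X)_\nd\simeq\bigoplus_{(i,j)}\overline{E_i^{\epsilon_j}}(\F)\otimes\Z_p/n_j,\]
where $(i,j)$ runs over the pairs such that $E_j$ has nonintegral $j$-invariant and $E_i^{\epsilon_j}$ has good reduction.
\end{cor}

\subsection{Sharpness}
Section \ref{sharp} shows that the numerical conditions above cannot be improved. Over every $k$ with $e\geq p-1$, the conclusion of Theorem \ref{main} fails for some abelian variety with good reduction. The bound on $D/p$ is attained by surfaces with $h^{1,0}(Y)>q(X)$. Corollary \ref{mainelliptic} fails over an unramified extension of $\Q_{13}$. We note that when $h^{1,0}(Y)>q(X)$ our theorem bounds $D/p$ but does not compute it in general.

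\subsection{Outline of the method}
We filter $CH_0(X)\otimes\Z_{(p)}$ by the subgroups $N^n$ generated by differences of unramified points that are congruent modulo the $n$-th power of a uniformizer. There are three steps.

\noindent\textbf{Step 1} (cf.\ Lemma \ref{arcs}, Proposition \ref{kernel}). The group $N^1$ is the kernel of $\spe$, and $pN^1=N^{e+1}$.

\noindent\textbf{Step 2} (cf.\ Proposition \ref{tangent}). For $n\leq e$, a character of $N^n/N^{n+1}$ defines a cotangent vector at each smooth point of $Y$.

\noindent\textbf{Step 3} (cf.\ Propositions \ref{regular}, \ref{log}). These cotangent vectors are the values of a global logarithmic one-form.

Step 1 adapts the prime-to-$p$ lifting arguments of Bloch \cite[Appendix]{EW} and of Kerz, Esnault and Wittenberg \cite{KEW}. The idea of reaching the $p$-part through relative curves and the $p$-adic logarithm appears in the work of L\"uders \cite{Lud}. Steps 2 and 3 are suggested by the formula of Bright and Newton for the variation of a Brauer class on a residue disc \cite{BN}, and by Hyodo's description of semistable vanishing cycles \cite{Hyo}. Our characters are not assumed to come from cohomology, so we have to prove that the one-form exists. The hardest point is that its restrictions to two components of $Y$ agree along their intersection, which the restriction to a single curve in $Y$ does not detect.

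\subsection{Notation}
We fix a uniformizer $\pi$ of $k$. The letter $k'$ denotes a finite unramified extension of $k$, with ring of integers $\OO'$ and residue field $\F'$, and $\Nm$ denotes push-forward of cycles to $k$. We write $M\{p\}$ for the $p$-primary part of a finite abelian group $M$, and $\overline E$ for the reduction of an elliptic curve $E$.

\section{Background}

\subsection{Semistable models}
Let $\XX$ be a strictly semistable model of $X$. We write $U$ for the smooth locus of $Y$, and put $\Delta=Y\setminus U$ and $\Delta_i=Y_i\setminus U$, with their reduced structures. Since $\XX$ is regular, every point of $X(k')=\XX(\OO')$ reduces into $U$. Locally $\XX$ is \'etale over $\OO[x_0,\dots,x_d]/(x_0\cdots x_r-\pi)$. There $\omega_Y^1$ is generated by $dx_0/x_0,\dots,dx_r/x_r,dx_{r+1},\dots,dx_d$, with the single relation $\sum_{i\leq r}dx_i/x_i=0$. It is a locally free sheaf on the Cohen--Macaulay scheme $Y$.

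The map $\spe$ comes from the exact sequence $CH_1(Y)\to CH_1(\XX)\to CH_0(X)\to0$. It is surjective by Hensel's lemma, because $CH_0(Y_i)$ is generated by points of $U$. By Kato and Saito \cite{KS}, the degree zero part of $CH_0$ of a connected smooth projective variety over a finite field is finite, and the Albanese kernel vanishes for abelian varieties and for products of curves. If $H$ is ample, the matrix $(-H^{d-1}\cdot Y_i\cdot Y_j)$ is the Laplacian of a connected weighted graph, so it has corank one. Hence $Q(Y)^0$ is finite.

A product of strictly semistable models of curves becomes strictly semistable after blowing up the components of its special fiber one after another \cite{GS,Har}. These blow-ups are isomorphisms over the regular locus. We call the result a \textit{standard model} of the product.

\subsection{Moving lemmas}

\begin{theo}[{\cite[Theorem 2.3]{GLL}; see \cite[Section 1]{KEW}}]\label{GLL}
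The group $CH_1(\XX)$ is generated by integral curves that are flat over $\OO$ and disjoint from $\Delta$.
\end{theo}

\begin{theo}[{\cite[Part I, II.3.5]{Lev}}]\label{Lev}
A zero-cycle on $Y_i\setminus\Delta_i$ that is rationally trivial on $Y_i$ is a sum of cycles $\phi_*\dv(t)$, where $\phi:W\to Y_i$ is a morphism from a connected smooth projective curve, $\phi^{-1}(\Delta_i)$ is finite, and $t$ is a rational function on $W$ that is a unit along $\phi^{-1}(\Delta_i)$.
\end{theo}

The second statement is the degree zero case of the following theorem: on a smooth projective variety, the cycles meeting finitely many given subvarieties properly on all faces form a quasi-isomorphic subcomplex of Bloch's cycle complex.

\subsection{N\'eron models}
For an abelian variety $A$ over $k$ put $A^1=\ker(\mathcal A(\OO)\to\mathcal A(\F))$. If $e<p-1$, the logarithm shows that $A^1$ is a free $\Z_p$-module of rank $[k:\Q_p]\dim A$. If $J$ is the Jacobian of a curve with a regular semistable model $\CC$, then $J^1=\ker(\Pic\CC\to\Pic\CC_\F)$, by \cite[9.5/4]{BLR} and the vanishing of $\Br(\OO)$.

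\begin{theo}[{Raynaud, \cite[7.5/4]{BLR}}]\label{Ray}
Suppose $e<p-1$. Let $0\to A'\to J\to A\to0$ be an exact sequence of abelian varieties, where $J$ has semi-abelian reduction. Then the sequence of N\'eron models $0\to\mathcal A'\to\mathcal J\to\mathcal A$ is exact.
\end{theo}

In this situation $\mathcal J_\F\to\mathcal A_\F$ is surjective on Lie algebras, by a dimension count. So $J^1\to A^1$ is surjective.

\subsection{General choices}\label{general}
By a \textit{homogeneous form} we mean a section of a positive power of a fixed very ample sheaf on $\XX$, chosen so that all homogeneous forms on $Y$ lift to $\XX$. If $I$ is an ideal sheaf and $m\gg0$, then $I(m)$ is globally generated, and its sections have arbitrary $1$-jets at each point outside the zero locus of $I$. By the usual dimension count, general members of $H^0(I(m))$, or of a translate of this space, are transversal outside that locus to any given smooth subvariety of $Y$. We use Bertini's theorem in this form.

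A nonempty open subset of an affine space over $\F$ has a point over an extension of degree prime to $p$. So general choices can be made after an unramified extension of degree prime to $p$. By restriction and norm, such an extension is harmless when the coefficients are $\Z_{(p)}$.

\section{Preliminary Computations}

\begin{conv}
In this section and the next we assume $e<p-1$, and $\XX$ is a strictly semistable model of $X$. Chow groups, the group $Q(Y)$, and groups of rational points are \textbf{tensored with $\Z_{(p)}$}. This changes neither their quotients modulo $p^m$ nor their finite $p$-primary quotients, so it suffices to prove the results of the introduction in this form.
\end{conv}

\begin{defn}
For $n\geq1$, let $N^n\subset CH_0(X)$ be the $\Z_{(p)}$-submodule generated by the classes $\Nm([x']-[x])$, where $x,x'\in\XX(\OO')$ are congruent modulo $\pi^n$.
\end{defn}

These subgroups are preserved by push-forward along morphisms of models, and by norm and restriction in unramified extensions. If $x,x'$ as above reduce to $y$, they determine a tangent vector $\pi^{-n}(x'-x)\in T_yU$.

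\subsection{Relative curves}
A \textbf{test curve} is a subscheme $\CC\subset\XX$ cut out by $d-1$ homogeneous forms, whose special fiber $C$ is a reduced curve. Since $Y$ is Cohen--Macaulay, $\CC$ is flat over $\OO$, and it suffices that $C$ be a generically reduced curve. The smooth points of $C$ lie in $U$. Put
\[P^n=\ker\big(\Pic\CC\to\Pic(\CC\otimes\OO/\pi^n)\big).\]

\begin{lem}\label{pic}
Let $\CC$ be a test curve and $n\geq1$.
\begin{enumerate}
\item We have $pP^n=P^{n+e}$, $\bigcap_mP^m=0$, and $P^n/P^{n+1}\simeq H^1(C,\OO_C)$.
\item Let $x,x'\in\CC(\OO')$ be congruent modulo $\pi^n$ and reduce to a smooth point of $C$. Put $v=\pi^{-n}(x'-x)$. Under Serre duality, with a suitable sign, the class of $\Nm([x']-[x])$ in $P^n/P^{n+1}$ is the functional $\eta\mapsto\Tr_{\F'/\F}\eta(v)$ on $H^0(C,\omega_C)$.
\item The map $\Pic\CC\to CH_0(X)$ sends $P^n$ into $N^n$.
\end{enumerate}
\end{lem}

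\begin{proof}
As $C$ is geometrically reduced, $H^0(\CC,\OO_\CC)$ commutes with base change and $H^1(\CC,\OO_\CC)$ is free. Since $e<p-1$, the logarithm identifies $1+\pi^n\OO_\CC$ with $\pi^n\OO_\CC$ modulo each power of $\pi$. Grothendieck's existence theorem then gives compatible isomorphisms $P^n\simeq\pi^nH^1(\CC,\OO_\CC)$. This proves (1).

For (2), let $t$ be a coordinate vanishing at $x$, and write $t(x')=\pi^nc$. The divisor $[x']-[x]$ has local equation $1-\pi^nc/t$, so its class is that of the principal part $-c/t$. The norm induces the trace on $H^1(C,\OO_C)$.

A section of $\omega_C$ vanishing at all smooth points is zero. So by (2) there are finitely many smooth closed points $y_j$ whose tangent spaces together map onto $H^1(C,\OO_C)$. Fix unramified lifts $x_j$ on $\CC$, and let $L\in P^n$. By successive approximation modulo $\pi^{n+1},\pi^{n+2},\dots$, we find $x_j'\equiv x_j\bmod\pi^n$ such that $L-\sum_j\Nm([x'_j]-[x_j])$ lies in every $P^m$. This difference is zero, which proves (3).
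\end{proof}

Let $y\in U(\F)$, and identify $\widehat\OO_{\XX,y}$ with $\OO[[t_1,\dots,t_d]]$. An \textbf{arc} at $y$ is a $d$-tuple $\gamma$ of polynomials in $\OO[t]$ whose constant terms lie in $\pi\OO$. Let $G\in\OO[t]$ be distinguished, that is, monic and congruent to a power of $t$ modulo $\pi$. Then $\gamma$ defines a morphism $\Spec\OO[t]/(G)\to\XX$. We write $\gamma[G]$ for the push-forward to $X$ of the cycle of its generic fiber.

\begin{lem}\label{arcs}
If $G,G'$ are distinguished and $G\equiv G'\bmod\pi^n$, then $\gamma[G]-\gamma[G']\in N^n$. Moreover, $pN^n=N^{n+e}$ for all $n\geq1$.
\end{lem}

\begin{proof}
Let $Z\subset\XX\times\PP^1$ be the graph of $\gamma$ over $\Spec\OO[t]/(t^2GG')$. It is finite and flat over $\OO$, and its special fiber $Z_0$ is supported at $(y,0)$ and has embedding dimension one. Therefore $d$ general homogeneous forms of large degree vanishing on $Z_0$ cut out a reduced curve in $Y\times\PP^1$ that is smooth at $(y,0)$. By flatness of $Z$ and Serre vanishing, they lift to forms vanishing on $Z$. We obtain a test curve $\CC\supset Z$ on which $t$ is a coordinate at $(y,0)$.

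In $\widehat\OO_{\CC,(y,0)}=\OO[[t]]$, the polynomials $G,G'$ define Cartier divisors of $\CC$. These lie in $Z$ and agree modulo $\pi^n$. So $\gamma[G]-\gamma[G']$ is the image of an element of $P^n$, and Lemma \ref{pic} (3) applies.

Every generator of $N^n$ is the norm of a class of this kind: take for $\gamma$ a line, and $G=t-\pi^n$, $G'=t$. The last assertion thus follows from $pP^n=P^{n+e}$.
\end{proof}

We will apply this to finite differences. For $a,h_1,\dots,h_r\in\pi\OO$ and $S\subset\{1,\dots,r\}$, put $a_S=a+\sum_{i\in S}h_i$. Then
\begin{equation}\label{difference}
\sum_S(-1)^{|S|}[\gamma(a_S)]\in N^m\qquad\text{if }\pi^m\mid h_1\cdots h_r.
\end{equation}
Indeed, the universal polynomial $\prod_{|S|\text{ even}}(t-a_S)-\prod_{|S|\text{ odd}}(t-a_S)$ vanishes when any $h_i$ does, so it is divisible by $h_1\cdots h_r$.

\subsection{The kernel of specialization}
Sending a closed point of $U$ to an unramified lift defines a homomorphism
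\[\lambda:Z_0(U)\to CH_0(X)/N^1.\]

\begin{cor}\label{lift}
If the closure of a zero-cycle $z$ on $X$ misses $\Delta$, and $\xi\in Z_0(U)$ is its reduction, then $z\equiv\lambda(\xi)\bmod N^1$. In particular, $CH_0(X)$ is generated by unramified points.
\end{cor}

\begin{proof}
We may assume that $z$ is a closed point. By taking norms, we may assume that its residue field is totally ramified over $k$. Writing its coordinates as polynomials in a uniformizer, we get $z=\gamma[G]$ with $G$ Eisenstein. Apply Lemma \ref{arcs} with $G'=t^{\deg G}$. The last assertion follows from Theorem \ref{GLL}.
\end{proof}

\begin{prop}\label{kernel}
The kernel of $\spe:CH_0(X)\to Q(Y)$ is $N^1$.
\end{prop}

\begin{proof}
Clearly $\spe(N^1)=0$. A class in the kernel lifts to a class in $CH_1(\XX)$ whose intersection with every $Y_i$ is zero. Represent this lift as in Theorem \ref{GLL}. By Corollary \ref{lift} and Theorem \ref{Lev}, it suffices to prove that $\lambda(\phi_*\dv t)=0$ for $(W,\phi,t)$ as in Theorem \ref{Lev}.

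Embed $W$ in some $\PP^r$, and replace $\XX$ by $\XX\times\PP^r\times\PP^1$, and $d$ by its relative dimension. This is allowed because $\lambda$ commutes with the projection. Now $W$ is a smooth curve in $Y_i$, and $t$ is the coordinate on the last factor. Put $H=t^{-1}\{0,\infty\}\subset Y_i$. Call a reduced curve $V\subset Y_i$ \textit{good} if it has no component in $H$, and the scheme $V\cap\Delta_i$ is finite, reduced and disjoint from $H$.

\smallskip\noindent\textit{Claim:} If $V$ is good, then $\lambda(\dv t|_V)=0$.

At each point of $V\cap\Delta_i$ the curve $V$ is smooth, and exactly one other component $Y_j$ passes through the point. Take $d-1$ general homogeneous forms of large degree on $Y$ vanishing on $V$. They generate the ideal of $V$ in $Y_i$ at these points and at the generic points of $V$. Hence they cut out a reduced curve $C\subset Y$, which lifts to a test curve $\CC$.

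Choose $m$ prime to $p$ with $t^m=1$ on $V\cap\Delta_i$. Let $g$ be the rational function on $C$ equal to $t^m$ on $V$ and to $1$ on the other components. At $y\in V\cap Y_j$, the ideals of $V$ and of $C\cap Y_j$ in the reduced ring $\OO_{C,y}$ have intersection zero, and their sum is the maximal ideal. So $g$ is a unit there. Thus the Cartier divisor of $g$ is supported in $U$. Lifting a numerator and a denominator of $g$ to the completed local ring of $\CC$ at each point of the support gives a horizontal Cartier divisor on $\CC$ missing $\Delta$. Its class lies in $P^1$, and its reduction is $m\dv t|_V$. The claim follows from Lemma \ref{pic} (3) and Corollary \ref{lift}.

\smallskip
Now let $f_1,\dots,f_{d-1}$ be general homogeneous forms of large degree on $Y_i$ vanishing on $W$. They generate the ideal of $W$ generically and along the finite set $W\cap\Delta_i$. So they cut out a curve $W+V$, where $V$ misses $W\cap\Delta_i$ and is good by Bertini's theorem. Add to each $f_j$ a general form of the same degree vanishing on $H$. The new forms cut out a curve $V'$ with $V'\cap H=(W+V)\cap H$ as schemes. This intersection is finite and misses $\Delta_i$, so $V'$ is good as well. Therefore $\dv t|_W=\dv t|_{V'}-\dv t|_V$ is killed by $\lambda$.
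\end{proof}

\subsection{Tangent vectors}
By Lemma \ref{arcs}, each $N^n/N^{n+1}$ is an $\F_p$-vector space.

\begin{prop}\label{tangent}
Let $1\leq n\leq e$ and $y\in U(\F)$. There is an additive map $\tau:T_yU\to N^n/N^{n+1}$ such that
\[[x']-[x]\equiv\tau\big(\pi^{-n}(x'-x)\big)\]
for all lifts $x\equiv x'\bmod\pi^n$ of $y$. For $v\in T_yU\otimes\F'$ we have $\Nm\tau(v)=\tau(\Tr_{\F'/\F}v)$.
\end{prop}

\begin{proof}
Use coordinates at $y$, and let $\tau(x,v)$ be the class of $[x+\pi^n\tilde v]-[x]$, where $\tilde v$ lifts $v$. It does not depend on $\tilde v$. By \eqref{difference} for a line, with $r=2$, we have $\tau(x,mv)=m\tau(x,v)$ for $m\in\Z$.

We show that $\tau(x,v)$ is independent of $x$. We may assume $v\neq0$. First let $x_1$ be a lift such that $\pi^{-1}(x_1-x)$ and $v$ are linearly independent over $\F$. After an affine change of coordinates, $x=0$, $x_1=(\pi,0,\dots,0)$, and $v$ is the second basis vector. For $m\in\Z$ put $\theta(m)=\tau((m\pi,0,\dots,0),v)$. For $0\leq s\leq n$, the arc $\gamma_s(t)=(t,\pi^{n-s}t^s,0,\dots,0)$ satisfies
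\[[\gamma_s(m\pi)]-[(m\pi,0,\dots,0)]\equiv m^s\theta(m)\pmod{N^{n+1}}.\]
Let $\nabla$ be the difference operator in $m$. Applying \eqref{difference} with $r=n+1$ and all $h_i=\pi$ to both terms on the left, we get
\[\nabla^{n+1}\big(m^s\theta(m)\big)=0\qquad(0\leq s\leq n).\]
The case $s=0$ gives $\theta(m)=\sum_{i\leq n}\binom mi\theta_i$. Suppose that $\theta_j\neq0$ for some $j\geq1$, and take $j$ maximal. The case $s=n+1-j$ gives $\frac{(n+1)!}{j!}\theta_j=0$, which is impossible since $n+1<p$. So $\theta$ is constant, and $\tau(x,v)=\tau(x_1,v)$.

Any two lifts can be compared in this way with a common third one, because two parallel affine lines do not cover $\F^d$ when $\#\F\geq3$. Hence $\tau(x,v)=\tau(v)$ is independent of $x$. Additivity follows from $\tau(x,v+w)=\tau(x,v)+\tau(x+\pi^n\tilde v,w)$.

It is enough to check the last assertion on $cv$, with $c\in\F'$ and $v\in T_yU$. Lift $c$ to $\OO'$, and apply Lemma \ref{arcs} to the line $x+t\tilde v$ and the congruence
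\[\prod_{\sigma\in\Gal(k'/k)}(t-\pi^n\sigma c)\equiv t^{[k':k]-1}(t-\pi^n\Tr c)\pmod{\pi^{n+1}}.\qedhere\]
\end{proof}

\subsection{One-forms on affine space}
The following lemma will show that a one-form defined point by point is algebraic. Its proof uses the decomposition under a torus that is familiar from low degree testing (cf.\ \cite{GKS}).

\begin{lem}\label{lines}
Let $\alpha=\sum_if_i\,dt_i$, where the $f_i:\Fb^d\to\Fb$ are arbitrary functions. Suppose that, for all $a,v\in\Fb^d$, the function $s\mapsto\sum_iv_if_i(a+sv)$ is a polynomial of degree at most $m$. Then each $f_i$ agrees with a polynomial on $(\Fb^\times)^d$.
\end{lem}

\begin{proof}
By interpolation, a function on a product of infinite subsets of $\Fb$ is a polynomial if it is a polynomial of bounded degree in each variable separately. By assumption $f_i$ has degree at most $m$ in $t_i$. It therefore suffices to treat $\alpha=f\,dx+g\,dy$ on a plane, and to show that $f(x,\cdot)$ agrees on $\Fb^\times$ with a polynomial of degree at most $2m+1$.

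Let $\mu\subset\Fb^\times$ be a finite subgroup of order $M>2m+2$. For $0\leq j<M$ put
\[f^{(j)}=\sum_{\zeta\in\mu}\zeta^{-j}f(x,\zeta y),\qquad g^{(j)}=\sum_{\zeta\in\mu}\zeta^{1-j}g(x,\zeta y).\]
The form $f^{(j)}dx+g^{(j)}dy$ is a linear combination of pull-backs of $\alpha$ by linear maps, so it satisfies the same hypothesis. Let $j\geq2m+2$. Since $g$ has degree at most $m$ in $y$, we have $g^{(j)}=0$. Hence $f^{(j)}$ has degree at most $m$ on all lines of slope $0$ or $1$, and so is a polynomial of total degree at most $2m$. As $f^{(j)}(x,\zeta y)=\zeta^jf^{(j)}(x,y)$, it vanishes. Fourier inversion now gives
\[f(x,\zeta)=M^{-1}\sum_{j\leq2m+1}f^{(j)}(x,1)\,\zeta^j\qquad(\zeta\in\mu).\]
The groups $\mu$ form a directed family with union $\Fb^\times$, and the lemma follows.
\end{proof}

\section{Main Results}

\subsection{From characters to logarithmic forms}
Fix $1\leq n\leq e$ and a homomorphism $\chi:N^n/N^{n+1}\to\F_p$. By Proposition \ref{tangent} and the nondegeneracy of the trace, there is a unique Galois equivariant family $\beta$ of cotangent vectors $\beta_y$, indexed by $y\in U(\Fb)$, such that
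\begin{equation}\label{beta}
\chi(\Nm\tau(v))=\Tr_{\F'/\F_p}\beta_y(v)\qquad(y\in U(\F'),\ v\in T_yU).
\end{equation}
The family $\beta$ determines $\chi$. It does not change when we replace $k$ by $k'$ and $\chi$ by $\chi\circ\Nm$. It has the following property.

\begin{itemize}
\item[$(*)$] If $C\subset Y_{\Fb}$ is a reduced curve cut out by $d-1$ homogeneous forms, there is a section of $\omega_C$ that agrees with $\beta|_C$ at every smooth point of $C$.
\end{itemize}

Indeed, $C$ lifts to a test curve over some $\OO'$. By Lemma \ref{pic}, $\chi\circ\Nm$ induces a character of $H^1(C,\OO_C)$. This character is the trace of the pairing with a section $\eta$ of $\omega_C$. Comparing Lemma \ref{pic} (2) with \eqref{beta} gives $\eta=\beta|_C$.

\begin{prop}\label{regular}
The family $\beta$ is a regular one-form on $U$.
\end{prop}

\begin{proof}
We work over $\Fb$, near a point $y_0\in U$. Choose $d$ homogeneous forms of equal degree cutting out a finite reduced subscheme of $U$ that contains $y_0$, and one more that vanishes nowhere on it. They define a finite morphism $\rho:Y\to\PP^d$, which is flat because $Y$ is Cohen--Macaulay. After a translation, $\rho(y_0)=(1,\dots,1)\in\mathbb A^d$. There is a polynomial $b$, with $b(\rho(y_0))\neq0$, such that $\rho$ is \'etale over $\{b\neq0\}$.

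Let $\varphi$ be a regular function on $\rho^{-1}(\mathbb A^d)$. It extends to a section of $\rho^*\OO(m)$ for some $m$. Define a family $\alpha_\varphi$ of cotangent vectors on $\mathbb A^d$ as follows. Where $b\neq0$ it is $b\cdot\rho_*(\varphi\beta)$, with $\rho_*$ the sum over the fiber. Where $b=0$ it is zero.

Let $\ell$ be a line meeting $\{b\neq0\}$. Then $C=\rho^{-1}(\ell)$ is flat and generically \'etale over $\ell$, hence reduced. By $(*)$ and the trace map $\rho_*\omega_C\to\omega_\ell$, the family $\rho_*(\varphi\beta)|_\ell$ agrees, where $b\neq0$, with a global section of $\omega_\ell(m)$. So $\alpha_\varphi$ is polynomial of degree at most $m+\deg b$ on the whole affine part of $\ell$. On the remaining lines it is zero. By Lemma \ref{lines}, $\alpha_\varphi$ is regular near $\rho(y_0)$.

Let $\varphi_i$ be such functions forming a basis of $\rho_*\OO_Y$ near $\rho(y_0)$, and let $\varphi_i^*$ be the dual basis for the trace pairing. Then $\beta=\sum_i\varphi_i^*\rho^*(\alpha_{\varphi_i}/b)$ near $y_0$.
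\end{proof}

\begin{prop}\label{log}
The form $\beta$ extends to a global section of $\omega^1_Y$.
\end{prop}

\begin{proof}
We may enlarge $k$ by any unramified extension. Since $\omega^1_Y$ is locally free and $Y$ is Cohen--Macaulay, it suffices to extend $\beta$ across a general point $y$ of each component $Z$ of an intersection $Y_1\cap Y_2$. Choose coordinates $x,w,z_1,\dots,z_{d-1}$ at $y$ with
\[xw=\pi,\qquad Y_1=\{w=0\},\qquad Y_2=\{x=0\},\]
and write
\[\beta|_{Y_1}=a_1\frac{dx}x+\sum_jb_{1j}\,dz_j,\qquad\beta|_{Y_2}=-a_2\frac{dw}w+\sum_jb_{2j}\,dz_j.\]
We must show that all coefficients are regular along $Z$, and that $a_1=a_2$ and $b_{1j}=b_{2j}$ on $Z$.

\smallskip\noindent\textit{Claim 1:} The coefficients are regular along $Z$, and $a_1|_Z=a_2|_Z$ is a constant.

For any scalars $\lambda_j,\mu_j$ there is a curve $C$ as in $(*)$ whose equations have linear terms $z_j-\lambda_jx-\mu_jw$ at $y$. It has a node at $y$. So $\beta|_C$ has at most simple poles on the two branches, with opposite residues. Write $\beta|_{Y_1}=x^{-r}(R\,dx+\sum S_j\,dz_j)$, with $R,S_j$ regular and $r\geq1$ minimal. On the first branch, the coefficient of $x^{-r}dx$ is $R(y)+\sum\lambda_jS_j(y)$. As $y$ is general and the $\lambda_j$ are arbitrary, $r=1$. The same holds on $Y_2$. Since the $\lambda_j$ and $\mu_j$ vary independently, the relation between the residues forces $S_j|_Z=0$, and likewise on $Y_2$. Thus the coefficients are regular, and $a_1=a_2$ on $Z$.

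This applies to every component of $\Delta_1$, so $\beta|_{Y_1}$ is a global section of $\Omega^1_{Y_1}(\log\Delta_1)$. Its residue $a_1|_Z$ is a regular function on the projective variety $Z$, hence a constant.

\smallskip\noindent\textit{Claim 2:} The one-form $\delta=\sum_j(b_{1j}-b_{2j})\,dz_j$ on $Z$ vanishes at $y$.

The form $\delta$ is the difference of the restrictions to $Z$ of $\beta|_{Y_1}$ and $\beta|_{Y_2}$, viewed as sections of $\omega^1_Y|_Z$. It is therefore independent of the coordinates, and compatible with transversal hypersurface sections. Given $v\in T_yZ$, we cut $\XX$ by $d-2$ general homogeneous forms through $y$ and tangent to $v$, and pull back $\chi$. This reduces us to the case $d=2$, and we drop the index $j$.

Let $Y'$ be the union of the components other than $Y_1$. Let $I_1,I'\subset\OO_\XX$ be the ideals of $Y_1$ and $Y'$. Then $I_1I'=(\pi)$, and near $y$ we have $I_1=(w)$ and $I'=(x)$. Choose on $\XX$ a general homogeneous form $f$ of large degree vanishing at $y$, and then a general $f'$ with
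\[f'\equiv f\pmod{I'^n}.\]
The curves $C,C'$ that they cut on $Y$ coincide on $Y'$, and both are transversal to the strata of $Y$. Enlarge $k$ so that $y,f,f'$ are rational. After trivializing the line bundle near $y$, we may take $z=f$. Then $f'=z-ux^n$, with $u$ a unit at $y$.

Fix $c\in\OO$. After a further extension of degree prime to $p$, choose a general homogeneous form $g$ of much larger degree. Then choose $g'$ general subject to the conditions
\begin{align*}
g'&\equiv g\pmod{I_1^n},\\
g'/g&\equiv1+cw^n\pmod{I_1^n\mm_y^{n+1}},\\
g'/g&\equiv1\pmod{I_1^n\mm_{y'}^{n+1}}\quad\text{for all }y'\in C\cap\Delta,\ y'\neq y.
\end{align*}
For $F\in\{f,f'\}$ and $G\in\{g,g'\}$, the scheme $\{F=G=0\}$ is finite \'etale over $\OO$ and misses $\Delta$. Let $[F,G]$ be the cycle of its generic fiber. These four cycles are rationally equivalent, so
\[[f',g']-[f',g]-[f,g']+[f,g]=0\quad\text{in }CH_0(X).\]
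Write the cycle on the left as $\zeta_1+\zeta'$, according to whether the points reduce into $Y_1$ or into $Y'$. Along $Y_1\cap U$ we have $g'\equiv g\bmod\pi^n$, and along $Y'\cap U$ we have $f'\equiv f\bmod\pi^n$. So $\zeta_1$ and $\zeta'$ lie in $N^n$. We compute $\chi$ on each of them using \eqref{beta}, and write $\Tr$ for the trace to $\F_p$.

\smallskip\textit{The contribution of $Y_1$.} Let $\phi$ be the rational function $(g'-g)/(\pi^ng)$ restricted to $Y_1$. At a point of $Y_1$ where $F=g=0$, replacing $g$ by $g'$ moves the lifted point by $\pi^nv$, where $dF(v)=0$ and $dg(v)=-g\phi$. Thus $\beta(v)$ is minus the residue of $\phi\beta$ on the curve $\{F=0\}\cap Y_1$. The other poles of this form lie on $\Delta_1$. There $\beta$ has at most a simple pole, so the conditions on $g'$ make $\phi\beta$ regular except at $y$, where it has the same polar part as $cx^{-n}\beta$. The residue theorem gives
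\[\chi(\zeta_1)=\Tr\Big(\Res_y\big(cx^{-n}\beta|_{C'\cap Y_1}\big)-\Res_y\big(cx^{-n}\beta|_{C\cap Y_1}\big)\Big).\]
The two branches are $z=u(y)x^n+O(x^{n+1})$ and $z=0$. By Claim 1, $a_1$ is constant on $x=0$, so its restrictions to these branches differ by $O(x^{n+1})$. Only the term $b_1\,dz$ contributes, and
\[\chi(\zeta_1)=\Tr\big(n\,c\,u(y)\,b_1(y)\big).\]

\smallskip\textit{The contribution of $Y'$.} Let $\phi'$ be the restriction of $(f'-f)/(\pi^nf)$ to the components of $Y'$. Let $\kappa$ be the residue along $C$ of the two-form
\[\phi'\,\beta\wedge d\log(g'/g),\]
with the convention that $\frac{df}f\wedge\kappa$ has residue $\kappa$. It is a rational one-form on each component of $C\cap Y'$. At a point of $Y'$ where $f=G=0$, write $\beta=\beta_f\,df+\beta_G\,dG$ in local trivializations. Replacing $f$ by $f'$ moves the lifted point by $\pi^nv$, where $\beta(v)=-(f\phi')\beta_f$. On the other hand,
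\[\phi'\beta\wedge d\log G=(f\phi')\beta_f\,\frac{df}f\wedge\frac{dG}G.\]
So $\chi(\zeta')$ is minus the sum of the traces of the residues of $\kappa$ at the points of $U$.

At $y$ we have $\phi'=-u/(w^nz)$, and $d\log(g'/g)\equiv ncw^n\,dw/w$ modulo $w^n\mm_y\,\omega^1_Y$. Hence $\Res_y\kappa=-nc\,u(y)b_2(y)$. At the other points of $C\cap\Delta$, the third condition on $g'$ shows in the same way that $\kappa$ is regular. By the residue theorem,
\[\chi(\zeta')=-\Tr\big(n\,c\,u(y)\,b_2(y)\big).\]

\smallskip
Adding the two contributions gives $\Tr\big(nc\,u(y)(b_1(y)-b_2(y))\big)=0$. The last extension of $k$ had degree prime to $p$, so this holds for the trace from the field over which $c$ was chosen. Since $c$ is arbitrary and $1\leq n<p$, we conclude that $b_1(y)=b_2(y)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
For $1\leq n\leq e$, Propositions \ref{regular} and \ref{log} give an injective homomorphism
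\[\Hom(N^n/N^{n+1},\F_p)\hookrightarrow H^0(Y,\omega^1_Y),\qquad\chi\mapsto\beta.\]
Since $pN^1=N^{e+1}$, it follows that
\begin{equation}\label{count}
\dim_{\F_p}N^1/p\leq e\,[\F:\F_p]\,h^{1,0}(Y)=[k:\Q_p]\,h^{1,0}(Y).
\end{equation}

By the N\'eron mapping property, an Albanese morphism $X_{k'}\to A_{k'}$ extends to the smooth locus of $\XX_{\OO'}$. So the Albanese map sends $N^1$ into $A^1$. We claim that $N^1\to A^1$ is surjective. By Section \ref{general} we may assume that there is a strictly semistable test curve $\CC$. Let $J$ be the Jacobian of its generic fiber. By the Lefschetz theorem, $J\to A$ is surjective with connected kernel. Theorem \ref{Ray} shows that $P^1=J^1\to A^1$ is surjective, and this map factors through $N^1$ by Lemma \ref{pic}.

By Proposition \ref{kernel}, the Albanese map now gives a morphism from the exact sequence $0\to N^1\to F^1(X)\to Q(Y)^0\to0$ to the exact sequence $0\to A^1\to A(k)\to\mathcal A(\F)\to0$. It is surjective on the left-hand terms. The snake lemma gives
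\[0\to D\to F^2(X)\to F^2(Y)\to0,\qquad D=\ker(N^1\to A^1).\]
Because $A^1$ is torsion free, the sequence $0\to D/p\to N^1/p\to A^1/p\to0$ is exact. The last term has dimension $[k:\Q_p]\,q(X)$, so \eqref{count} gives the stated bound. \qed

\subsection{Products of curves}\label{curves}

\begin{lem}\label{productforms}
For a standard model of a product of strictly semistable curves $C_i$, we have $h^{1,0}(Y)=q(X)$.
\end{lem}

\begin{proof}
Let $V\subset\prod\overline C_i$ be the open set where at most one coordinate is a node. The product of the models is regular along $V$, so $V$ is also open in $Y$. It is dense there, because each component of $Y$ contains the reduction of an unramified point. On $V$ we have $\omega^1_Y=\bigoplus_i\mathrm{pr}_i^*\omega_{\overline C_i}$. The complement of $V$ has codimension at least two in the Cohen--Macaulay scheme $\prod\overline C_i$. Hence $h^{1,0}(Y)\leq\sum_i\dim H^0(\overline C_i,\omega_{\overline C_i})=q(X)$.
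\end{proof}

Let $C$ have split semistable reduction, and let $\widetilde C=\bigsqcup_aW_a$ be the normalization of $\overline C$. Let $\Sigma\subset\widetilde C(\F)$ be the set of points above the nodes, and let $s\mapsto s'$ be the involution exchanging the two branches. Put
\[\langle s\rangle=[s]-[s']\in\Pic\widetilde C,\qquad Q=\Pic\widetilde C\Big/\Big\langle\sum_{s\in\Sigma\cap W_a}\langle s\rangle\Big\rangle_a.\]
The map $\Pic\overline C\to\Pic\widetilde C$ is surjective with kernel of order prime to $p$. So the degree zero part $Q^0$ is $J(k)/J^1$. Let $S\subset Q^0$ be generated by the $\langle s\rangle$, and let $R\subset Q^0$ be the image of $B(\F)$. Since the dual graph is connected, we have
\begin{equation}\label{RS}
Q^0=R+S,\qquad Q^0/R=\Phi,\qquad Q^0/S=\Theta.
\end{equation}
Let $c:J(k)\to\Phi$ and $\theta:J(k)\to\Theta$ be the resulting maps.

Choose a divisor $o_a$ of degree one on each $W_a$. For $s\in\Sigma\cap W_a$ put $s^0=[s]-o_a\in B(\F)$. For two curves and $\phi\in\Hom_\F(B_1,B_2)$, let $\phi^\vee:B_2\to B_1$ be the transpose for the canonical polarizations, and define
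\begin{equation}\label{partial}
\partial(\phi)=\Big(\sum_{s\in\Sigma_1}\langle s\rangle\otimes\phi(s^0),\ \sum_{t\in\Sigma_2}\phi^\vee(t^0)\otimes\langle t\rangle\Big)\in(\Phi_1\otimes\Theta_2)\oplus(\Theta_1\otimes\Phi_2).
\end{equation}
The relations defining $Q$ show that this does not depend on the $o_a$.

\begin{proof}[Proof of Theorem \ref{maincurves}]
For a set $I$ of indices, let $K_I\subset CH_0(\prod_{i\in I}C_i)$ be the intersection of the kernels of the projections that omit one factor. Each $C_i$ has a zero-cycle of degree one, and the associated projectors give $F^2(X)=\bigoplus_{|I|\geq2}K_I$ (cf.\ \cite{RS}). We show that $K_I$ is $p$-divisible for $|I|\geq3$, and that there is an isomorphism $(K_{\{1,2\}})_\nd\simeq\Psi_{12}$ under which
\begin{equation}\label{symbol}
a_1\times a_2\longmapsto\big(c(a_1)\otimes\theta(a_2),\ \theta(a_1)\otimes c(a_2)\big)\qquad(a_i\in J_i(k)).
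\end{equation}
By \eqref{RS}, these elements generate $\Psi_{12}$.

\smallskip\noindent\textit{Case 1: two strictly semistable curves.} By Theorem \ref{main} and Lemma \ref{productforms}, we have to compute $F^2(Y)$ for a standard model. This model is a small resolution of the ordinary double points that lie at pairs of nodes. Each component $Y_{ab}$ is the blow-up of $W_a\times W_b$ at some rational points. By \cite{KS}, the exterior product identifies $\bigoplus CH_0(Y_{ab})$ with the quotient of $\Pic\widetilde C_1\otimes\Pic\widetilde C_2$ by $B_1(\F)\otimes B_2(\F)$.

The group $CH_1(Y)$ is generated by the exceptional curves and by the divisors $\Gamma$ on the surfaces $W_a\times W_b$ that avoid the pairs of nodes. The exceptional curve above $(s,t)$ has degree $-1$ on the two components that contain it, and degree $1$ on the other two components that meet it. It gives the relation $\langle s\rangle\otimes\langle t\rangle$. Since $Y$ is a principal divisor on $\XX$, a divisor $\Gamma$ gives the relation
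\[\sum_{s\in\Sigma_1\cap W_a}\langle s\rangle\otimes\Gamma_*(s)+\sum_{t\in\Sigma_2\cap W_b}\Gamma^*(t)\otimes\langle t\rangle.\]
We have $\Pic(W_a\times W_b)=\Pic W_a\oplus\Pic W_b\oplus\Hom(\mathrm{Jac}\,W_a,\mathrm{Jac}\,W_b)$, where correspondences are normalized by $\Gamma_*(o_a)=0$ and $\Gamma^*(o_b)=0$. The first two summands give the relations that define
\[Q_1\otimes Q_2=\Z_{(p)}\oplus Q_1^0\oplus Q_2^0\oplus(Q_1^0\otimes Q_2^0).\]
All other relations lie in the last summand, and the Albanese map is the projection to $Q_1^0\oplus Q_2^0$.

Dividing $Q_1^0\otimes Q_2^0$ by the images of $R_1\otimes R_2$ and $S_1\otimes S_2$ kills $(R_1\cap S_1)\otimes Q_2^0$ and $Q_1^0\otimes(R_2\cap S_2)$. By \eqref{RS}, $Q_i^0/(R_i\cap S_i)=\Phi_i\oplus\Theta_i$. So the quotient is $(\Phi_1\otimes\Theta_2)\oplus(\Theta_1\otimes\Phi_2)$. In it, the correspondences give exactly the image of $\partial$. Thus $F^2(Y)=\Psi_{12}$, and \eqref{symbol} holds.

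\smallskip\noindent\textit{Case 2: three or more strictly semistable curves.} Apply Corollary \ref{lift} to a standard model. It shows that $K_I$ is generated by norms of products $\prod_{i\in I}a_i$ with $a_i\in J_i(k')$. By \eqref{RS} we may assume that each $a_i$ lies in $\ker c$ or in $\ker\theta$. Two of the factors are then of the same kind. By \eqref{symbol} over $k'$, their product is divisible by $p$.

\smallskip\noindent\textit{Case 3: the general case.} If the dual graph of $C_i$ has loops, choose a connected double covering of the graph that is nontrivial over every loop. It defines an \'etale double covering of $\overline C_i$, and hence of the model of $C_i$. The covering curve is split and strictly semistable. Since $p$ is odd, $K_I$ is the group of coinvariants of the corresponding group for the covering curves. The covering groups act freely on the components and on the sets $\Sigma_i$, with quotients those of the $C_i$. So the presentations above show that $\Phi_i$, $\Theta_i$ and $\Psi_{ij}$ are also obtained by taking coinvariants. The isomorphism of Case 1 is equivariant by \eqref{symbol}, and the result follows.
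\end{proof}

\subsection{Elliptic curves with arbitrary reduction}\label{elliptic}

\begin{proof}[Proof of Corollary \ref{mainelliptic}]
Let $k_2/k$ be the unramified quadratic extension. Put $L=k_2$ in case (a), and $L=k_2(\pi^{1/12})$ in case (b), where $\mu_{12}\subset k_2$. Then $L/k$ is Galois of degree prime to $p$, the absolute ramification index of $L$ is less than $p-1$, and over $L$ each $E_i$ has good reduction or is a Tate curve. The group $K_I$ over $k$ consists of the Galois invariants of $K_I$ over $L$, and taking invariants is exact.

Apply Theorem \ref{maincurves} over $L$. A curve with good reduction has $\Phi=0$, and a Tate curve has $B=0$ and $\Theta=0$. So only the pairs with $E_i$ good and $E_j$ a Tate curve over $L$ contribute, and each gives $\overline{E_{i,L}}(\F_L)\otimes\Phi_j$. By \eqref{symbol} this identification is Galois equivariant. The $p$-part of $\Phi_j$ is $\Z_p/n_j$, on which $\Gal(L/k)$ acts through $\epsilon_j$.

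It remains to find the invariants of $\overline{E_L}(\F_L)\{p\}$ for $E=E_i^{\epsilon_j}$. If $E$ has good reduction over $k$, they are $\overline E(\F)\{p\}$. If not, we are in case (b), and some element of inertia acts on $\overline{E_L}$ through an automorphism $\sigma\neq1$ \cite[Theorem 2]{ST}. As $\deg(1-\sigma)\leq4<p$, the invariants vanish.
\end{proof}

\section{Sharpness results}\label{sharp}

We no longer assume $e<p-1$. Two of the examples use the Galois symbol in the following form. Let $A_1,A_2$ be abelian varieties, and let $M_1,M_2$ be Galois modules of order $p$ with $M_1\otimes M_2\simeq\mu_p$. Let $\xi_i\in H^1(A_i,M_i)$ be trivial at the origin. Evaluation of $\xi_1\cup\xi_2$ defines a homomorphism $F^2(A_1\times A_2)\to\Br(k)[p]$. For $L/k$ finite and $a_i\in A_i(L)$, it sends the norm of $([a_1]-[0])\times([a_2]-[0])$ to the corestriction of $\xi_1(a_1)\cup\xi_2(a_2)$. Corestriction is injective on Brauer groups of local fields. So if one such cup product is nonzero, $F^2(A_1\times A_2)$ is not $p$-divisible.

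\begin{prop}
If $e\geq p-1$, there is an abelian variety $X$ over $k$ with good reduction such that $F^2(X)$ is not $p$-divisible, although $h^{1,0}(Y)=q(X)$ and $F^2(Y)=0$.
\end{prop}

\begin{proof}
Let $G_1=\mu_p$. Since $\pi^{p-1}$ divides $p$, there is a group scheme $G_2=\Spec\OO[t]/(t^p-\pi^{p-1}t)$, whose generic fiber is $\Z/p$ \cite{TO}. By the Euler characteristic formula of \cite{MR}, the subgroup $H^1_{\mathrm{fl}}(\OO,G_2)$ of $H^1(k,\Z/p)$ has order $p\cdot\#(\OO/\pi^{p-1})>p$. It therefore contains a ramified character. This character pairs nontrivially with $H^1_{\mathrm{fl}}(\OO,G_1)=\OO^\times/p$.

By a theorem of Raynaud \cite[3.1.1]{BBM}, $G_i$ embeds in an abelian scheme $\mathcal B_i$ over $\OO$. Let $A_i$ be the generic fiber of $\mathcal B_i/G_i$, and let $\xi_i$ be the class of the isogeny. Then $\xi_i$ maps $A_i(k)$ onto $H^1_{\mathrm{fl}}(\OO,G_i)$, because $H^1(\OO,\mathcal B_i)=0$ by Lang's theorem. Take $X=A_1\times A_2$. The vanishing of $F^2(Y)$ is in \cite{KS}.
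\end{proof}

\begin{prop}
Suppose $e<p-1$. After an unramified extension of $k$, there is a surface $X$ with good reduction such that $q(X)=0$, $h^{1,0}(Y)=1$ and $\dim_{\F_p}D/p=[k:\Q_p]$.
\end{prop}

\begin{proof}
We use the construction of Godeaux and Serre. Let $\mu_p$ act on $\PP^5_\OO$ with weight $0$ on the coordinates $x_0,x_1,x_2$ and weight $1$ on $y_0,y_1,y_2$. The action is free outside two planes. The quotient $T$ of the free locus is a $\mathbb G_m$-torsor over $\PP^2\times\PP^2$, with local fiber coordinate $u=(y_0/x_0)^p$. Three general invariant forms of large degree $m$, divisible by $p$, cut out a relative surface $\mathcal Z$ missing the two planes. The quotient $\XX=\mathcal Z/\mu_p\subset T$ is smooth and projective. We may assume that $du\neq0$ at some point $y\in Y(\F)$ where $x_0y_0\neq0$. The generic fiber of $\mathcal Z$ is a smooth complete intersection, so $q(X)=0$ and $D\otimes\Z_{(p)}=N^1$.

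Let $Z$ be the special fiber of $\mathcal Z$. The sheaf $\OO_Y$ is a direct summand of the direct image of $\OO_Z$. Since $H^1(Z,\OO(-m))=0$, the conormal sequence shows that every one-form on $Y$ lifts to a section of $\Omega^1_T|_Y$. This bundle is an extension of $\OO_Y$ by the pull-back of $\Omega^1_{\PP^2\times\PP^2}$. The latter has no nonzero sections, because on $Z$ it embeds in $\OO(-1)^{\oplus6}$ by the Euler sequence. So $h^{1,0}(Y)\leq1$.

The torsor $\mathcal Z_k\to X$ defines a homomorphism $CH_0(X)\to k^\times/p$, given by $u$ on the lifts of $y$. As $du\neq0$ at $y$, the image of $N^1$ contains $(1+\pi\OO)/p$, which has dimension $[k:\Q_p]$. Theorem \ref{main} now forces both equalities.
\end{proof}

\begin{prop}
There are elliptic curves $E_1,E_2$ with potentially good reduction over an unramified extension $k$ of $\Q_{13}$ such that $F^2(E_1\times E_2)$ is not $13$-divisible.
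\end{prop}

\begin{proof}
The curves $y^2=x^3+x$ and $y^2=x^3+1$ have good ordinary reduction over $\Q_{13}$. Their complex multiplication is defined over $\Q_{13}$ and splits their $13$-torsion. Over a suitable unramified extension $k$, both torsion group schemes are therefore $\mu_{13}\times\Z/13$. The automorphism groups, of orders $4$ and $6$, act faithfully on the first factor.

Write the inverse of the mod $13$ cyclotomic character as $\psi_1\psi_2$, with $\psi_1$ of order $4$ and $\psi_2$ of order $3$. Let $E_i$ be the twist of the $i$-th curve for which the first factor becomes $M_i=\mu_{13}\otimes\psi_i$. Then $M_1\otimes M_2\simeq\mu_{13}$. Let $\xi_i$ be the push-out of the multiplication-by-$13$ torsor along $E_i[13]\to M_i$.

Over $L=k(\mu_{13})$ the twists are trivial, and by Lang's theorem $\xi_i$ maps $E_i(L)$ onto $\OO_L^\times/13$. The Hilbert symbol is nontrivial on $\OO_L^\times\times\OO_L^\times$, because $L(\mu_{169})/L$ is ramified. So some cup product $\xi_1(a_1)\cup\xi_2(a_2)$ is nonzero.
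\end{proof}

\end{document}
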